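# Frequency-domain Doppler shifts to arbitrary accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gravitational-wave source with an accelerating center of mass can accumulate hundreds of radians of Doppler phase. The usual frequency-domain treatments expand in the velocity or in this phase, while time-domain resampling requires the whole signal to be generated. We derive two frequency-domain formulas that make neither expansion, and prove explicit error bounds for both. They apply to models with analytic amplitude and phase, including merger and ringdown. The first is a finite sum. For a chirp of $\mathcal N$ cycles under smooth acceleration, it reaches accuracy $\epsilon$ with $O(\ln(\mathcal N/\epsilon))$ evaluations per frequency, provided the observed frequency keeps increasing. The cost is polylogarithmic for a merger recoil, and the error bound also holds where the observed frequency turns around. The second is a closed-form series. Up to exponentially small terms, its error after $n$ terms is at most $5\sqrt n\,\eta^{n/2}$ times the local amplitude bound, where $\eta$ compares the Doppler drift with the intrinsic chirp rate. We also show that a method which knows only the duration of the signal needs a number of evaluations at least linear in the Doppler phase.

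## I. Introduction

Future gravitational-wave (GW) detectors will follow compact binaries for hours on the ground and for years in space. Over such times, even a weak acceleration leaves a large imprint on the phase. A constant velocity only rescales the masses, but a changing one can reveal a companion, a galactic nucleus, or the recoil of the remnant.

Chamberlain, Moore, Gerosa and Yunes [1] showed how to add a generic velocity profile to a frequency-domain model. Their prescription is linear in the velocity and relies on the stationary phase approximation (SPA). First-order corrections have since been worked out to high post-Newtonian order [2,3], and for higher harmonics and eccentric orbits [4–6]. Zhao, Yan and Chen [7] removed the SPA for constant acceleration by trading powers of time for frequency derivatives. Their series describes the ringdown well, but it expands in the accumulated Doppler phase. Marsat and Baker [8], extending Ref. [9], gave a formal expansion for general delays, together with convolution methods for cases where it fails. Time-domain resampling [10,11] is exact, but its cost grows at least linearly with the duration, even if the likelihood needs only a few frequencies [12]. Finally, orbital motion can reverse the observed chirp, so that a global SPA no longer applies [13].

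Can one compute the shifted waveform at a single frequency, to a guaranteed accuracy, at a cost that barely depends on the duration or the Doppler phase? We show that one can. Our main results are the finite sum in Eq. (10), the series in Eq. (21), and the evaluation counts in Sec. III. To our knowledge, none of the earlier frequency-domain methods comes with such a guarantee.

Several of our tools are established. Operators of the type we study act sparsely on wave packets [14], with exponential decay in the analytic case [15]. Sparse time-frequency transforms are used in GW analysis [16], and localization around stationary points is used in wave scattering [17]. Our cutoff functions are standard [18], and the complex contour of Sec. II D is that of analytic stationary phase [19]. Our contribution is to turn these ideas into explicit Doppler formulas with numerical error constants, and to bound the cost from above and below.

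Section II contains the derivations and a recipe. Section III treats third-body accelerations and recoils, and Sec. IV concludes. All results are analytical, and we report no numerical experiments. We use geometric units and angular frequencies.

## II. Doppler-shifted signals at finite velocity

We first split the model into wave packets and bound their extent in time. We then return to the frequency domain in two ways, by a finite sum and by a series. Readers who need only the outcome can go to Sec. II E.

### A. Setting up the problem

Let $\tau$ and $\nu$ be time and frequency in the source frame. The input is one positive-frequency harmonic,

$$H(\nu)=\int h(\tau)e^{i\nu\tau}d\tau=A(\nu)e^{i\phi(\nu)},\tag{1}$$

where $\phi$ is real on the real axis and $A$ may be complex. Several harmonics are handled by linearity.

Radiation emitted at $\tau$ arrives at $t(\tau)$, with redshift factor $\zeta=t'>0$. We allow a real amplitude modulation $F$, so the observed strain is $h_{\rm D}(t(\tau))=F(\tau)h(\tau)$. Reference [1] corresponds to $F=1$ and $\tau=t+d(t)$, where $d$ is the line-of-sight displacement. The Fourier transform of $h_{\rm D}$ is exactly

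$$I(\omega)=\int g(\tau)h(\tau)\,d\tau,\qquad g=Be^{i\omega t},\qquad B=F\zeta .\tag{2}$$

The real signal $h_{\rm D}+h_{\rm D}^*$ has transform $I(\omega)+I(-\omega)^*$. We assume $|B|\le G$ on the real axis and in the complex regions specified below.

Fix an integer $m\ge8$, which will set the accuracy. A *window of scale $w$* is a compactly supported function $0\le\chi\le1$, with $\chi^{(m-1)}$ Lipschitz, such that

$$|\chi^{(n)}|\le(2m/w)^n,\qquad 0\le n\le m.\tag{3}$$

To build one, convolve a step $m$ times with a unit-area box of width $w/m$. This gives a ramp of width $w$. Each derivative replaces one box by $m/w$ times a finite difference, which gives Eq. (3).

Choose nodes $c_0<\dots<c_{K+1}$. Let $\chi_k$, for $1\le k\le K$, ramp up on $[c_{k-1},c_k]$ and down on $[c_k,c_{k+1}]$. Call the smaller of these two gaps $w_k$ and the larger $b_k$. The windows sum to one on $[c_1,c_K]$, and the two outer ramps serve as the tapers of the template. The template to be shifted is thus

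$$h=\sum_k h_k,\qquad h_k(\tau)=\frac1{2\pi}\int\chi_k(\nu)H(\nu)e^{-i\nu\tau}d\nu.\tag{4}$$

### B. Inverse Fourier transform: wave packets

We need one decay estimate. Let $\chi$ be a window of scale $w$ supported in $|x-c|\le b$. Suppose that $A$ and $\phi$ are analytic on the rectangle $|{\rm Re}\,x-c|\le b$, $|{\rm Im}\,x|\le w/2$, and that there

$$|A|\le M,\qquad|{\rm Re}\,\phi'-T|\le S .$$

Then, for real $\xi$ with $\Delta=|\xi-T|-S>0$,

$$\left|\int\chi Ae^{i\phi-i\xi x}dx\right|\le4bM\left(\frac{2m}{w\Delta}\right)^m.\tag{5}$$

To prove this, write $E=Ae^{i\phi-i\xi x}$ and take $y$ with the sign of $T-\xi$. Since ${\rm Im}\,\phi(x+iy)=\int_0^y{\rm Re}\,\phi'(x+iy')dy'$, we have $|E(x+iy)|\le Me^{-\Delta|y|}$. Define

$$J(y)=\int\sum_{n<m}\frac{(iy)^n}{n!}\chi^{(n)}(x)\,E(x+iy)\,dx,$$

so that $J(0)$ is the integral we want. After an integration by parts, the derivative telescopes:

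$$J'(y)=-i\frac{(iy)^{m-1}}{(m-1)!}\int\chi^{(m)}(x)E(x+iy)\,dx .$$

Put $\lambda=w\Delta/2m$. The integral of $|J'|$ from $0$ to $|y|=w/2$ is at most $2bM\lambda^{-m}$. At $|y|=w/2$ the sum over $n$ is bounded by $e^m$, so $|J|\le2bMe^{-m(\lambda-1)}\le2bM\lambda^{-m}$. Adding the two bounds proves Eq. (5).

Integrating Eq. (5) shows that, for any $X\ge S+2em/w$,

$$\int_{|\xi-T|\ge X}\frac{d\xi}{2\pi}\left|\int\chi Ae^{i\phi-i\xi x}dx\right|\le\frac{8e}{\pi}\frac{m}{m-1}\frac bwMe^{-m}\le8\frac bwMe^{-m}.\tag{6}$$

The right side of Eq. (5) is convex in $\xi$ on each tail. Equation (6) therefore also holds if the outer integral is replaced by a midpoint sum. When $w\le b$ and $|\phi''|\le\beta$ on the rectangle, we may take $T=\phi'(c)$ and $S=\frac98\beta b$.

We assume these hypotheses for each $\chi_k$, with constants $M_k$, $S_k$ and $T_k=\phi'(c_k)$, and choose $X_k\ge S_k+2em/w_k$. Packet $k$ is then confined to $|\tau-T_k|\le X_k$, up to the error (6). Nothing requires $\phi'$ to be monotonic, so the merger and ringdown are included.

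### C. Forward Fourier transform: finite sum

Let $\psi_k(\tau)$ equal one for $|\tau-T_k|\le X_k$ and fall to zero through ramps of width $u_k$. Put $L_k=X_k+u_k$ and $\Omega_k=\omega\zeta(T_k)$. Assume that $B$ and $t$ are analytic on the rectangle

$$|{\rm Re}\,\tau-T_k|\le L_k,\qquad|{\rm Im}\,\tau|\le u_k/2,\tag{7}$$

with $|\omega\,{\rm Re}\,\zeta-\Omega_k|\le Z_k$ there. Set $Y_k=Z_k+2em/u_k$ and $\hat g_k(\nu)=\int\psi_kg\,e^{-i\nu\tau}d\tau$. Applying Eq. (6) once in frequency and once in time gives

$$G\int_{|\tau-T_k|\ge X_k}|h_k|\,d\tau\le e_k\equiv8GM_k\frac{b_k}{w_k}e^{-m},$$

$$M_k\int_{|\nu-\Omega_k|\ge Y_k}|\hat g_k|\,\frac{d\nu}{2\pi}\le e'_k\equiv8GM_k\frac{L_k}{u_k}e^{-m}.$$

We call packet $k$ *active* if

$$D_k\equiv|c_k-\Omega_k|<b_k+Y_k.\tag{8}$$

An inactive packet contributes at most $e_k+e_k'$ to Eq. (2). Indeed, inserting $\psi_k$ costs $e_k$. What remains is $\int\chi_kH\hat g_k\,d\nu/2\pi$, which involves only frequencies with $|\nu-\Omega_k|\ge Y_k$.

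For an active packet, choose an integer $N_k\ge\frac2\pi X_k(b_k+Y_k)$. Dropping the index $k$ for the moment, define for $j,l=1,\dots,N$

$$\tau_l=T+\Big(l-\frac{N+1}2\Big)\frac{2X}N,\qquad\nu_j=c+\Big(j-\frac{N+1}2\Big)\frac\pi X,$$

$$p_l=\frac1N\sum_{j=1}^N\chi(\nu_j)H(\nu_j)e^{-i\nu_j\tau_l}.\tag{9}$$

Write $\delta\tau=2X/N$ and $Q=2\pi/\delta\tau\ge2(b+Y)$. We pass from $\sum_lp_lg(\tau_l)$ to $\int gh_k\,d\tau$ in four steps.

1. The frequency grid covers the support of $\chi$. By Poisson summation, $p_l/\delta\tau$ equals $h_k(\tau_l)$ plus the values $h_k(\tau_l+2nX)$, $n\ne0$, multiplied by phases. These extra points form the midpoint grid on $|\tau-T|\ge X$. Dropping them costs $e_k$.

2. We extend the sum to all integers $l$, with weight $\psi(\tau_l)$. This costs another $e_k$.

3. By Poisson summation in time, $\delta\tau\sum_l(\psi gh_k)(\tau_l)$ equals $\int\psi gh_k\,d\tau$ plus the terms $\int\chi H\,\hat g(\nu+nQ)\,d\nu/2\pi$, $n\ne0$, multiplied by phases. The shifted frequency intervals are disjoint. They lie at distance at least $Q-b-D\ge Y$ from $\Omega$, so these terms total at most $e_k'$.

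4. Removing $\psi$ costs $e_k$.

Summing over packets gives our first result:

$$\boxed{\ \Big|I(\omega)-\sum_{k\ {\rm active}}\sum_{l=1}^{N_k}p_{kl}\,B(\tau_{kl})\,e^{i\omega t(\tau_{kl})}\Big|\le\mathcal E\ }\tag{10}$$

where

$$\mathcal E=8Ge^{-m}\sum_{k=1}^KM_k\Big(\frac{3b_k}{w_k}+\frac{L_k}{u_k}\Big).\tag{11}$$

We have not assumed that the velocity is small, nor that stationary points are unique or nondegenerate.

### D. Forward Fourier transform: closed form

When the acceleration is gentle, the sum can be replaced by derivatives at one point. Let $(\tau_*,\nu_*)$ solve

$$\tau_*=\phi'(\nu_*),\qquad\nu_*=\omega\zeta(\tau_*).\tag{12}$$

Let $\chi_*$ be a sum of consecutive $\chi_k$ that includes all the active ones. We make four assumptions:

- $\chi_*$ has scale $w\le r$, equals one for $|\nu-\nu_*|\le r$, and vanishes for $|\nu-\nu_*|\ge2r$.
- $A$ and $\phi$ are analytic for $|\nu-\nu_*|\le3r$, with $|A|\le M$ and $|\phi''|\le\beta$.
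- $B$ and $t$ are analytic for $|\tau-\tau_*|\le3\rho$, with $|\omega t''|\le\alpha$.
- These constants obey

$$\alpha\rho\le r/3,\qquad\beta r\le\rho/3,\qquad\rho w\ge74m.\tag{13}$$

We enlarge $\alpha$ and $\beta$, if necessary, so that $9\alpha\rho^2\ge m$ and $9\beta r^2\ge m$. This preserves Eq. (13). The expansion parameter is $\eta=\alpha\beta\le1/9$. In the inspiral, it is essentially the Doppler frequency drift divided by the intrinsic chirp rate.

We remove the constant and linear parts of both phases by defining

$$\begin{aligned}\mathcal B(x)&=B(\tau_*+x)\,e^{i\omega[t(\tau_*+x)-t(\tau_*)]-i\nu_*x},\\ \mathcal A(y)&=A(\nu_*+y)\,e^{i[\phi(\nu_*+y)-\phi(\nu_*)]-i\tau_*y},\\ \Psi&=\phi(\nu_*)+\omega t(\tau_*)-\nu_*\tau_* .\end{aligned}\tag{14}$$

*Localization.* Put $R^2=\rho r\ge74m$. Dropping the packets outside $\chi_*$ costs at most $\mathcal E$. Next, insert a time window equal to one for $|x|\le\rho$, with ramps of width $\rho$. Equation (13) gives $\frac94\beta r+2em/w<\rho$. By Eq. (6), the insertion costs at most $16(r/w)GMe^{-m}\le0.03R^2GMe^{-m}$.

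Now measure $x$ in units of $\sqrt{\rho/r}$ and $y$ in units of $\sqrt{r/\rho}$. The remaining integral is

$$\frac{e^{i\Psi}}{2\pi}\iint WE\,dx\,dy,\qquad E=\mathcal B(x)\mathcal A(y)e^{-ixy}.\tag{15}$$

Here $W$ is the product of the two windows. It equals one on $[-R,R]^2$ and is supported in $[-2R,2R]^2$. Both factors have scale at least $\ell=\rho w/R$, and $\ell\le R$. The phases of $\mathcal B$ and $\mathcal A$ now have second derivatives bounded by $1/3$. Hence, for $|x|\le3R$,

$$|\mathcal B(x)|\le G\min\{e^{|x||{\rm Im}\,x|/3},\,e^{|x|^2/6}\},\tag{16}$$

and the same holds for $\mathcal A$ with $M$ in place of $G$.

*Rotation of the contour.* For real $p,q$ and $0\le\theta\le\pi/4$, let $E_\theta(p,q)$ be the value of $E$ at

$$x=p\cos\theta-iq\sin\theta,\qquad y=q\cos\theta-ip\sin\theta .$$

On the support of $W(p,q)$ we have $|x|,|y|\le2R$. With $s^2=p^2+q^2$, we also have $|x|^2+|y|^2=s^2$ and ${\rm Im}(xy)=-s^2\sin\theta\cos\theta$. Equation (16) and the Cauchy–Schwarz inequality give

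$$|E_\theta|\le GMe^{-s^2\sin\theta\,(\cos\theta-1/3)}\le GMe^{-\theta s^2/3}.\tag{17}$$

The last step holds because $\theta^{-1}\sin\theta\,(\cos\theta-\frac13)$ is decreasing and exceeds $1/3$ at $\theta=\pi/4$.

Let $V=q\partial_p+p\partial_q$, so that $\partial_\theta E_\theta=-iVE_\theta$. The function $V^nW$ is a sum of monomials of degree $d\le n$, each multiplying a derivative of $W$ of order $d$. We bound each such term by its coefficient times $(2R\cdot2m/\ell)^d$. A further $V$ multiplies this bound by at most $8mR/\ell+d$. Therefore, for $n\le m$,

$$|V^nW|\le(9mR/\ell)^n\le(R^2/3e)^n.\tag{18}$$

As in Sec. II B, define $W_\theta=\sum_{n<m}(-i\theta)^nV^nW/n!$ and $J(\theta)=\iint W_\theta E_\theta\,dp\,dq/2\pi$. Since $V$ is divergence free, integration by parts gives

$$J'(\theta)=\frac{i(-i\theta)^{m-1}}{2\pi(m-1)!}\iint(V^mW)E_\theta\,dp\,dq .$$

The integrand vanishes for $s<R$, and its support has area at most $16R^2$. Equations (17) and (18) then imply

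$$|J(\pi/4)-J(0)|\le\frac8\pi R^2GMe^{-m}.$$

They also bound the part of $J(\pi/4)$ from $s>R$ by $\frac8\pi R^2GMe^{-\pi(1-1/e)R^2/12}\le\frac8\pi R^2GMe^{-12m}$.

*The Gaussian integral.* For $\theta=\pi/4$ and $s<R$, we have $W_\theta=1$, $y=-ix^*$ and $e^{-ixy}=e^{-|x|^2}$. Let $\mathcal B_n$ and $\mathcal A_n$ be the Taylor coefficients at zero. Integrating over the argument of $x$ leaves

$$\sum_{n\ge0}(-i)^n\mathcal B_n\mathcal A_n\int_0^{R^2/2}z^ne^{-z}dz.\tag{19}$$

Parseval's identity on a circle, Cauchy–Schwarz and Eq. (16) give $\sum_n|\mathcal B_n\mathcal A_n|z^n\le GMe^{z/3}$ for $z\le9R^2$. Using this bound at $ez$, the terms with $n\ge m$ total at most

$$GMe^{-m}\int_0^\infty e^{-(1-e/3)z}dz\le11\,GMe^{-m}.$$

For $z\ge R^2/2$, the sum over $n<m$ is at most $(2z/R^2)^mGMe^{R^2/6}\le GMe^{z/3}$. Extending those integrals to infinity therefore costs at most $\frac32GMe^{-R^2/3}$. Equation (19) has become $\sum_{n<m}C_n$, where

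$$C_n=\frac{(-i)^n}{n!}\mathcal B^{(n)}(0)\,\mathcal A^{(n)}(0).\tag{20}$$

These coefficients are unaffected by the change of units. Since $R^2\ge592$, the errors other than $\mathcal E$ add up to less than $3R^2GMe^{-m}$.

*Truncation.* In the original units, $|\mathcal B|\le Ge^{\alpha|x|^2/2}$ and $|\mathcal A|\le Me^{\beta|y|^2/2}$. For $1\le n<m$, Cauchy's estimate on circles of radii $\sqrt{n/\alpha}\le3\rho$ and $\sqrt{n/\beta}\le3r$ gives

$$|C_n|\le GM\,n!\,(e/n)^n\eta^{n/2}\le e\sqrt n\,GM\eta^{n/2}.$$

Because $e\sum_{j\ge0}3^{-j}\sqrt{1+j}<5$, we obtain our second result. For $1\le n\le m$,

$$\boxed{\ \Big|I(\omega)-e^{i\Psi}\sum_{j<n}C_j\Big|\le GM\Big(5\sqrt n\,\eta^{n/2}+3\rho r\,e^{-m}\Big)+\mathcal E\ }\tag{21}$$

The first coefficients, evaluated at $(\tau_*,\nu_*)$, are

$$\begin{aligned}C_0&=BA,\qquad C_1=-iB'A',\\ C_2&=-\tfrac12(B''+i\omega t''B)(A''+i\phi''A),\\ C_3&=\tfrac i6(B'''+3i\omega t''B'+i\omega t'''B)(A'''+3i\phi''A'+i\phi'''A).\end{aligned}\tag{22}$$

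The geometric rate in Eq. (21) cannot be improved. For constant amplitudes and quadratic phases, $C_{2j}=AB\binom{2j}j(\omega t''\phi''/4)^j$. These terms sum to the classical stationary-phase factor $AB(1-\omega t''\phi'')^{-1/2}$.

As a check, set $F=1$ and linearize in $d$, with $v=d'$ and $a=d''$. Then $\Psi=\phi-\omega d$ and $C_0=A-v(A+\omega A')$, while $C_2$ contains $-\frac12\omega a\phi''A$. These are the three corrections of Ref. [1].

For constant $a$, the sum $C_1+C_2$ also contains $\frac i2a(\omega A)''$. This term is part of the first-order formula of Ref. [7], but the SPA misses it. At the peak of a ringdown line $H\propto(\nu-\nu_R+i\Gamma)^{-1}$, with $d=at^2/2$, it shifts the phase by $-\omega a/2\Gamma^2$. That equals the entire SPA phase correction.

### E. A recipe

To shift a model $Ae^{i\phi}$ along a trajectory with arrival time $t(\tau)$:

1. Choose $m$ and the nodes $c_k$ so that Eq. (11) is below the tolerance. Sections II F and III give explicit choices.
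2. Find the active packets at the desired frequency from Eq. (8).
3. If the assumptions of Sec. II D hold, solve Eq. (12) and evaluate $e^{i\Psi}(C_0+C_1+\dots)$. No root finding is needed if one picks $\nu_*$ and reads off $\omega$.
4. Otherwise, compute the weights (9) with one short fast Fourier transform per active packet, and evaluate the sum in Eq. (10).

A pointwise bound on the error $\delta h$ also controls the mismatch, which is at most $(\delta h|\delta h)/(h_{\rm D}|h_{\rm D})$ whenever this ratio is below one.

### F. Assumptions and cost

The main assumption is local analyticity. For a piecewise analytic model, each packet may use its own analytic piece. The bounds then refer to the model with its pieces blended across one gap. Outside the regions named above, $B$ need only be bounded.

To count evaluations, let $\beta_k$ bound $|\phi''|$ on the frequency rectangle of packet $k$. Let $a_k$ bound $|t''|/\zeta(T_k)$ on the time rectangle (7). Take $X_k=7.5m/b_k$ and $u_k=11m/b_k$, and suppose that for some $\mu\ge0$

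$$w_k\ge0.9b_k,\qquad\beta_kb_k^2\le m,\qquad mc_ka_k\le\mu b_k^2,\qquad84\mu b_k\le c_k.\tag{23}$$

This $X_k$ is allowed because $9/8+2e/0.9<7.5$. We may take $Z_k=\frac98|\Omega_k|a_kL_k\le21\mu b_k|\Omega_k|/c_k$. Since $|\Omega_k|\le c_k+D_k$,

$$b_k+Y_k\le(\tfrac32+21\mu)b_k+D_k/4 .$$

An active packet therefore has $D_k<b_k+Y_k\le\Lambda b_k$, where $\Lambda=2+28\mu$. It follows that we can use

$$N_k=\lceil5\Lambda m\rceil,\qquad\text{with}\qquad\mathcal E\le41Ge^{-m}\sum_kM_k.\tag{24}$$

For given $\mu$, the weights $p_{kl}$ depend on neither $\omega$ nor the trajectory.

Some knowledge of the chirp is necessary for such a low cost. Let $F=1$ and $t=\tau+a\tau^2/2$ on an interval of length $T$ where $|a\tau|\le1/5$. Consider any deterministic method that knows only that $h$ is supported there. Suppose it reads $n$ numbers, namely values of $H$ and any consecutive derivatives, at frequencies it may choose adaptively. Signal-independent convolution stencils and derivative expansions like that of Ref. [7] are of this kind. We claim that if

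$$n\le\frac{\omega|a|T^2}{16\pi},\tag{25}$$

then the method errs by at least $\frac12\int|h|\,d\tau$ on some nonzero signal. The threshold is one quarter of the number of Doppler cycles.

To see this, run the method on $h=0$. Its data are the integrals of $h$ against a translation-invariant space $\mathcal P$ of exponential polynomials, of dimension at most $n$. Put $\delta^2=\pi/(n\omega|a|)$, and let $\tau_0$ be the left end of the interval. By Eq. (25), the points $\tau_0+(j+l)\delta$, with $0\le j,l<2n$, lie in the interval.

Sampling an element of $\mathcal P$ at these points gives a $2n\times2n$ matrix of rank at most $n$. Sampling $e^{i\omega t}$ gives the discrete Fourier matrix, up to phases on the rows and columns, so all its singular values equal $\sqrt{2n}$. The squared Frobenius distance between the two matrices is thus at least $2n^2$. Some pair of entries must differ by at least $1/\sqrt2$.

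Hence the distance from $g$ to $\mathcal P$ in the supremum norm is at least $1/\sqrt2-1/5>1/2$. By duality, some $h$ with $\int|h|=1$ annihilates $\mathcal P$ and has $|I(\omega)|\ge1/2$. The method returns the same answer for $h$ and $-h$, which proves the claim.

## III. Applications

We now apply these results to the two situations considered in Ref. [1]. We fix a binary and lengthen its signal by lowering the starting frequency $\nu_0$.

For every $\nu$ in the band, we assume that $A$ and $\phi$ are analytic within a distance $\kappa\nu$, where $\kappa\le1/2$. In that disc we require

$$|A|\le M,\qquad|\phi''|\le\beta(\nu)\propto\nu^{-11/3}.\tag{26}$$

This describes a post-Newtonian inspiral followed by an analytic merger and ringdown, with $\kappa$ limited by the quasinormal-mode poles. The quantity $\mathcal N=\nu_0^2\beta(\nu_0)$ is proportional to the number of cycles.

Starting from $c_0=\nu_0$, we place the nodes at

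$$c_{k+1}-c_k=\min\Big\{\kappa_0c_k,\ \sqrt{m/\beta(c_k)}\Big\},\qquad\kappa_0\le\min\{\kappa/2,\,1/20\}.\tag{27}$$

Successive gaps grow by a factor of at most $1.05^{11/6}<1/0.9$, so the first two conditions in Eq. (23) hold. The number of packets is $K=O(\sqrt{\mathcal N/m}+\ln\mathcal N)$. When Eq. (24) applies, an error below $\epsilon GM$ is therefore reached with

$$m=O(\ln(\mathcal N/\epsilon)).\tag{28}$$

### A. Binaries accelerated by a third body

Suppose that $a_k\le a$ for all packets, and set $\mu=a\nu_0\beta(\nu_0)$. This number is of the order of $a$ times the signal duration, and it need not be small. Take $\kappa_0\le1/(4\Lambda)$, and let the signal be long enough that $m\le\kappa_0^2\mathcal N$. The last two conditions in Eq. (23) then hold on both branches of Eq. (27). No packet is active at negative $\omega$, since there $D_k>c_k$.

One example is a uniform proper acceleration $a_p$ along the line of sight, for which $\zeta=e^{a_p\tau}$ over the relevant times. Equation (23) gives $aL_k\le18.5/84$, so $a=\frac54|a_p|$ is a valid choice.

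Even if every packet is active, Eq. (10) has only $O(\sqrt{m\mathcal N}+m\ln\mathcal N)$ terms at fixed $\mu$. This count includes turning points of the observed frequency, where the stationary-phase amplitude diverges.

Far fewer terms are needed when the observed frequency $\omega_{\rm obs}(\nu)=\nu/\zeta(\phi'(\nu))$ keeps increasing. Suppose that $d\ln\omega_{\rm obs}/d\ln\nu\ge\gamma$ for some $0<\gamma\le1$, and take $\kappa_0\le\gamma/(4\Lambda)$. An active packet has

$$\Big|\frac{\omega}{\omega_{\rm obs}(c_k)}-1\Big|=\frac{D_k}{c_k}<\frac{\Lambda b_k}{c_k}\le\frac14,$$

and so $|\ln[\omega/\omega_{\rm obs}(c_k)]|\le2\Lambda b_k/c_k$. The ratio $b_k/c_k$ is nondecreasing. Two active nodes $c_k<c_{k'}$ therefore obey

$$\ln\frac{c_{k'}}{c_k}\le\frac{4\Lambda}\gamma\frac{b_{k'}}{c_{k'}}\le1 .$$

Between them, $b/c$ changes by a factor of at most $e^{5/6}$, and each gap advances $\ln c$ by at least $0.97\,b/c$. At most $1+10\Lambda/\gamma$ packets are active. The number of terms per frequency is thus at most

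$$\Big(1+\frac{10\Lambda}\gamma\Big)\lceil5\Lambda m\rceil=O(\ln(\mathcal N/\epsilon))\tag{29}$$

at fixed $\mu$ and $\gamma$. In the same limit, the threshold (25) grows linearly with $\mathcal N$, and the cost of time-domain resampling grows at least that fast.

For uniform proper acceleration, the series is also available. Take $r=\kappa\nu_*/3$, $\alpha=\nu_*a$ and $\rho=r/3\alpha$, with $\nu_*$ away from the tapers. The last condition in Eq. (13) becomes $rw\ge222m\alpha$. Since $m\alpha=O(\mu w^2)$ and $w=O(\kappa_0\nu_*)$, it holds for a small enough constant $\kappa_0$. Such a choice also puts all active packets within $r$ of $\nu_*$. Equation (21) then applies wherever

$$\eta=a\nu_*\max\Big\{\beta(\nu_*),\frac m{(\kappa\nu_*)^2}\Big\}\le\frac19.\tag{30}$$

This one formula covers inspiral, merger and ringdown. Its rate of convergence does not involve the Doppler phase.

To estimate what the first-order recipes leave out, take $\tau=t+at^2/2$ and a Newtonian chirp, for which $\phi''=8T/3\omega$ at a time $T$ before merger. Expanding Eq. (14) gives

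$$\Psi=\phi(\omega)-\tfrac12\omega aT^2+\tfrac56\omega a^2T^3+O(a^3).\tag{31}$$

The test case of Ref. [1] has $a=4.6\times10^{-5}\,{\rm s}^{-1}$ and $\omega\simeq44\,{\rm s}^{-1}$ at $T=100\,$s. The quadratic term is then $0.08$ rad, consistent with the residual below $0.1$ rad reported there.

For a neutron-star binary at 5 Hz, with $T\simeq6400\,$s and an acceleration of $10^{-6}\,{\rm s}^{-1}$, the linear term is about $640$ rad and the quadratic term about $7$ rad. Neither a first-order correction nor a low-order expansion in the Doppler phase reproduces this waveform. For a Newtonian chirp started at 4 Hz under this proper acceleration, Eq. (13) holds at 5 Hz with

$$m=24,\quad r=1.5\,{\rm s}^{-1},\quad\rho=1.5\times10^4\,{\rm s},\quad w\simeq0.14\,{\rm s}^{-1},$$

$$\beta=960\,{\rm s}^2,\quad\alpha=3.3\times10^{-5}\,{\rm s}^{-2}.$$

Thus $\eta<0.032$, and Eq. (21) bounds the error after eight terms by $2\times10^{-5}GM$.

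### B. Recoiling merger remnants

A recoil acts over a time comparable to the wave period, so the assumptions of the series fail. The finite sum still applies. We use the Gaussian acceleration profile of Ref. [1], written in source time with the origin at merger:

$$\zeta(\tau)=1+\frac v2\Big[1+{\rm erf}\Big(\frac\tau{\sqrt2\sigma}\Big)\Big],\qquad|v|<1,\qquad F=1.\tag{32}$$

In the region $|{\rm Im}\,\tau|\le\sigma+|{\rm Re}\,\tau|/2$, we have ${\rm Re}(\tau^2)\ge({\rm Re}\,\tau)^2/2-2\sigma^2$. Consequently,

$$|t''|\le\frac{e|v|}{\sqrt{2\pi}\,\sigma}\,e^{-({\rm Re}\,\tau)^2/4\sigma^2}.\tag{33}$$

Integrating vertically from the real axis shows that $\zeta$ is bounded in this region. We also use that $|\phi'(\nu)|$ is comparable to $\nu\beta(\nu)$ at low frequency, as it is for a post-Newtonian inspiral. We split the packets at $c_k^2\beta(c_k)=Cm$, where $C$ is a large constant independent of $m$ and $\nu_0$.

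For the early packets, $c_k^2\beta(c_k)\ge Cm$. If $C$ is large enough, then $L_k=18.5\sqrt{m\beta(c_k)}\le|T_k|/2$. Their time rectangles lie in the region above, and both $a_k$ and $\zeta(T_k)-1$ are $O(e^{-T_k^2/16\sigma^2})$. Equation (23) then holds with $\mu=1$, and the count of Sec. III A applies with $\gamma=1/2$. These packets contribute $O(m)$ terms.

The late packets have $c_k\gtrsim m^{-3/5}$ and $b_k/c_k$ bounded below, so there are $O(\ln m)$ of them. For these we choose $u_k=2\sigma$. Then $Z_k=O(|\omega|)$ and $Y_k=O(m)$ for $|\omega|$ in the band, which gives $N_k=O(m^2/c_k)$. The nodes grow geometrically, so the $N_k$ sum to $O(m^{13/5})$. In Eq. (11), $L_k/u_k=O(m^{8/5})$, which leaves Eq. (28) unchanged.

The recoiling waveform is therefore obtained to accuracy $\epsilon GM$, at every frequency in the band and to all orders in $v$, from

$$O\big(\ln^{13/5}(\mathcal N/\epsilon)\big)\tag{34}$$

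terms. The constant depends on the binary, $v$ and $\sigma$, and it is large. We do not expect a saving over resampling for a signal that consists of little more than the merger.

## IV. Conclusions

We have given two ways to apply a time-dependent Doppler shift to a frequency-domain model, each with a proven error bound. Neither expands in the velocity or the Doppler phase, and neither assumes that the SPA describes the underlying signal. The series contains the corrections of Ref. [1] and the ringdown term of Ref. [7] in its first-order limit. The finite sum also covers recoils and reversals of the observed chirp. For a monotonic observed chirp, its cost is logarithmic in the signal length, whereas a method that knows only the duration has a cost at least linear in the Doppler phase.

Our constants are conservative and we have not measured running times, so the duration at which the finite sum overtakes resampling remains to be found. At turning points we have proved only a cost of roughly $\sqrt{\mathcal N}$. Packets that follow the curved time-frequency track may reduce it. Since the derivation allows a general delay and modulation, it can also be applied to the response of a moving detector.
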